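\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\newtheorem{prop}{Proposition}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}
\numberwithin{prop}{section}

\begin{document}
\title{A short proof of uniform regularity for the Navier-Stokes equation with Navier boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Masmoudi and Rousset on the existence of strong solutions to the Navier-Stokes equation with Navier boundary condition, with a lifespan and conormal bounds independent of the viscosity. It consists of one energy estimate, for the vorticity, and one application of the maximum principle. The velocity and the pressure are recovered from a single div-curl inequality. The proof works directly in curved domains and requires four conormal derivatives instead of seven.
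\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega$ be a domain of $\mathbb{R}^3$ with outward unit normal $n$. This paper is about the Navier-Stokes equation with small viscosity $\eps$,
\begin{equation}\label{NS}
\partial_t u+u\cdot\nabla u+\nabla p=\eps\Delta u,\quad \dv u=0,\quad x\in\Omega,
\end{equation}
for a fluid which slips along the wall according to Navier's law
\begin{equation}\label{N}
u\cdot n=0,\quad (Su\,n)_\tau=-\alpha u_\tau,\quad x\in\partial\Omega .
\end{equation}
Here $Su$ is the symmetric part of $\nabla u$, the subscript $\tau$ denotes the tangential part, and $\alpha$ is a friction coefficient of either sign.

As $\eps\to0$, the solutions approach those of the Euler equation. In dimension two this follows from the maximum principle for the vorticity \cite{CMR,LNP}. In dimension three, convergence in $L^2$ to a smooth Euler flow is proved in \cite{IP}. For special slip conditions on flat boundaries there are uniform bounds in $H^3$ \cite{XX1}. In general, however, the velocity has a boundary layer of width and amplitude $\sqrt\eps$ \cite{IS}, so that only one normal derivative can stay bounded. Masmoudi and Rousset \cite{MR} showed that this one normal derivative, together with enough tangential ones, can be controlled on a fixed time interval. Their method has been extended to other systems, see for instance \cite{WXY}. In the half-space, Ayd{\i}n and Kukavica \cite{AK} and Ayd{\i}n \cite{A} obtained uniform bounds in weaker norms, by combining estimates for the velocity, its normal derivative and the pressure with $L^p$ and $L^\infty$ estimates. Our purpose is to give a simpler proof of the full theorem of \cite{MR}.

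We call $\Omega$ a $\CC^k$ domain if, in each ball of some fixed radius centered on $\partial\Omega$, it is after a rotation the region above the graph of a function $\psi$, and the $\CC^k$ norms of these functions have a common bound. This covers bounded domains, exterior domains and the half-space. Given generators $Z_k$ of the vector fields tangent to $\partial\Omega$ and a word $I=(k_1,\dots,k_j)$, we write $Z^I=Z_{k_1}\cdots Z_{k_j}$, $|I|=j$, and
$$
\|g\|_k^2=\sum_{|I|\le k}\|Z^Ig\|^2,\qquad \|g\|_{k,\infty}=\sum_{|I|\le k}\|Z^Ig\|_{L^\infty},\qquad \|g\|_{E^k}=\|g\|_k+\|\nabla g\|_{k-1},
$$
with $\|g\|_{-1}=0$. The norm and the scalar product of $L^2(\Omega)$ are $\|\cdot\|$ and $(\cdot,\cdot)$. The space $E^k$ consists of the functions for which the last norm is finite.

\begin{theorem}\label{main}
Let $m\ge4$ and let $\Omega$ be a $\CC^{m+2}$ domain. Let $u_0\in E^m$ be divergence free and tangent to $\partial\Omega$, with $\|\nabla u_0\|_{1,\infty}<\infty$. There are $T>0$ and $C>0$ with the following property. For all $\eps\in(0,1]$ and $|\alpha|\le1$, the problem \eqref{NS}, \eqref{N} with initial value $u_0$ has a unique solution $u^\eps\in\CC([0,T],E^m)$ with $\|\nabla u^\eps\|_{1,\infty}$ bounded, and
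\begin{equation}\label{unif}
\sup_{[0,T]}\big(\|u^\eps\|_m+\|\nabla u^\eps\|_{m-1}+\|\nabla u^\eps\|_{1,\infty}\big)+\eps\int_0^T\|\nabla^2u^\eps\|_{m-1}^2\le C .
\end{equation}
\end{theorem}

For $m>6$ this is \cite[Theorem 1.1]{MR}. Uniqueness holds among variational solutions, whose definition is recalled in section \ref{secexist}. The initial value need not satisfy the second condition in \eqref{N}.

The proof in \cite{MR} has four steps: an energy estimate of order $m$ for the velocity; a second one for its normal derivative; an estimate of the pressure, split into an Euler part and a viscous part; and an $L^\infty$ estimate, based on the Green function of a Fokker-Planck operator with frozen coefficients in geodesic coordinates. We proceed as follows.

First, we make no energy estimate of order $m$ on the velocity. The Navier condition says that a corrected vorticity $w=\curl u-Au$, where $A(x)$ is a matrix, has no tangential component on the boundary. We estimate the whole vector $w$. Its normal component does not vanish on the boundary, but the corresponding component of the viscous term, $n\cdot\curl(\curl\curl u)$, is a \emph{tangential} derivative of $\curl\curl u$. Hence no boundary integral appears. A div-curl inequality then gives back $u$. The pressure enters only through $A\nabla p$, and the same inequality controls it in one piece.

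Second, we replace the Green function by Bernstein's method. If $g$ solves $\partial_tg=\eps\partial_z^2g$ on a half-line, then
$$
(\partial_t-\eps\partial_z^2)\big(3g^2+(z\partial_zg)^2\big)=-2\eps\,(z\partial_z^2g+2\partial_zg)^2\le0 .
$$
Thus the dissipation of $g^2$ absorbs the commutator of $z\partial_z$ with the Laplacian. The same computation works with a transport term and in a curved domain.

Finally, the a priori estimate has to be applied to solutions which are regular up to the initial time. This raises the question of compatible approximations of $u_0$, which is pointed out in \cite{A}. We avoid it by starting the fluid from rest and creating $u_0$ with a short pulse of force.

Several ingredients come from earlier work. From \cite{MR} we take the functional setting, the correction of the vorticity, the use of Hardy's inequality in the transport term, and the use of the dissipation to bound viscous source terms in $L^\infty$. The curl form of the boundary condition and of the Stokes operator is used in \cite{XX1,XX2}. For the Euler equation, conormal estimates on the vorticity in general domains, with $m=4$, are due to Busuioc, Iftimie, Lopes Filho and Nussenzveig Lopes \cite{BILN}. Bernstein's method is classical \cite[Chapter 15]{GT}, and maximum principles for sums of squares of weighted derivatives are used for the Prandtl equation in \cite{MW}. Apart from textbook facts on Sobolev spaces, we quote two results: div-curl regularity in the usual Sobolev spaces, and the local theory of semilinear parabolic equations, which we use at fixed $\eps$.

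The inviscid limit of \cite{MR} follows, with the rates obtained in \cite{AK} for the half-space.

\begin{theorem}\label{inviscid}
Under the assumptions of Theorem \ref{main}, the Euler equation with boundary condition $u\cdot n=0$ and initial value $u_0$ has a unique solution $u\in L^\infty(0,T;E^m)$ with $\|\nabla u\|_{1,\infty}$ bounded. On $[0,T]$ we have $\|u^\eps-u\|\le C\eps^{1/2}$ and $\|u^\eps-u\|_{L^\infty}\le C\eps^{1/5}$.
\end{theorem}

Section \ref{secnot} collects the facts about conormal spaces that we need. The a priori estimate is proved in section \ref{secapriori}, and the two theorems in sections \ref{secexist} and \ref{secinviscid}.

\section{Notations and conormal spaces}\label{secnot}

From now on $m\ge4$ and $\Omega$ is a $\CC^{m+2}$ domain. Functions of class $\CC^k$ are understood to be bounded together with their derivatives of order at most $k$. The constants in $\lesssim$ and $O(\cdot)$ depend only on $m$ and $\Omega$. We set
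$$
\|g\|_*=\|g\|_{m-1}+\|g\|_{1,\infty},\qquad N(g)=\|g\|_*+\|\nabla g\|_* .
$$

\subsection{A global family of vector fields}
The distance $d$ to the boundary is $\CC^{m+2}$ in a collar $\{d<r\}$, see \cite[Lemma 14.16]{GT}. Fix a smooth nondecreasing function $\vartheta$ with $\vartheta(0)=0$, $\vartheta'(0)>0$ and $\vartheta=\pi/2$ on $[r/2,\infty)$, and put
$$
\rho=\sin\vartheta(d),\qquad n=-\cos\vartheta(d)\,\nabla d .
$$
Then $\rho\in\CC^{m+2}$ is comparable to $\min(d,1)$, and $n\in\CC^{m+1}$ is a gradient field which extends the normal. Moreover $|n|^2+\rho^2=1$ and $n\times\nabla\rho=0$. With $(e_k)$ the canonical basis, let
$$
\zeta_0=n,\qquad \zeta_k=e_k\times n,\qquad \zeta_{3+k}=\rho\,e_k\qquad(k=1,2,3).
$$
We write $\partial_n=n\cdot\nabla$ and take as generators $Z_k=\zeta_k\cdot\nabla$ for $1\le k\le 6$, that is, $Z=(n\times\nabla,\ \rho\nabla)$. Every vector $v$ satisfies
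\begin{equation}\label{frame}
v=(n\cdot v)\,n+(n\times v)\times n+\rho^2v=\sum_{i=0}^6(\zeta_i\cdot v)\,\zeta_i .
\end{equation}
In particular $\nabla=n\,\partial_n+\sum_{k=1}^6\zeta_kZ_k$. Hence, for a vector field $b$,
\begin{equation}\label{tangent}
b\cdot\nabla=\sum_{k=1}^6a_kZ_k,\qquad a=\Big(n\times b,\ \rho\,b+\frac{b\cdot n}{\rho}\,n\Big).
\end{equation}
If $b$ is tangent to the boundary and of class $\CC^{j+1}$ with $j\le m$, then $a\in\CC^j$. So the $Z_k$ do generate the tangent fields.

Up to combinations of the $Z_kv$, we have $\partial_jv=n_j\partial_nv$, $\dv v=n\cdot\partial_nv$ and $\curl v=n\times\partial_nv$. Applying \eqref{frame} to $\partial_nv$, we find matrices $M_j\in\CC^{m+1}$ such that
\begin{equation}\label{algebra}
\partial_jv=n_j\big((\dv v)\,n+\curl v\times n\big)+M_j\,Zv .
\end{equation}

For $Y=b\cdot\nabla$ with $b\in\CC^{m+1}$ and for $|I|\le m$, the Leibniz rule gives
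\begin{equation}\label{leibniz}
Z^IY=YZ^I+\sum_{|J|<|I|}Y_JZ^J,
\end{equation}
where $Y_J$ is a sum of iterated brackets of $Y$ with the $Z_k$. Thus $Y_J$ is a $\CC^1$ vector field, tangent to the boundary whenever $Y$ is. Taking $Y=\partial_j$, we get by induction, for $k\le m$,
\begin{equation}\label{equiv}
\sum_{|I|\le k}\|[Z^I,\nabla]g\|\lesssim\|g\|_{E^k},\qquad \|g\|_{E^{k+1}}\simeq\sum_{|I|\le k}\|Z^Ig\|_{H^1}.
\end{equation}
We shall often use that $Z^Ig$ vanishes on the boundary when $g$ does.

\subsection{Elementary inequalities}
The following facts are standard, see \cite{Gues,MR}. We include their proofs.

\begin{lem}\label{tools}
Let $0\le k\le m-1$.
\begin{enumerate}
\item[(i)] There are linear maps $R_\delta:L^2\to H^{m+2}\cap\CC^{m+2}$, uniformly bounded for each of the norms $\|\cdot\|_k$, $\|\cdot\|_{L^\infty}$ and $N$, such that $R_\delta g\to g$ in $L^2$ as $\delta\to0$.
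\item[(ii)] $\|g\|_{j,\infty}\lesssim\|g\|_{E^{j+2}}$ for $j\le2$.
\item[(iii)] $\|Z^Ig\,Z^Jh\|\lesssim\|g\|_{L^\infty}\|h\|_k+\|h\|_{L^\infty}\|g\|_k$ for $|I|+|J|\le k$.
\item[(iv)] $\|g/\rho\|_*\lesssim N(g)$ if $g$ vanishes on $\partial\Omega$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i) and (ii), use a partition of unity and, near the boundary, the coordinates $y=(x_1,x_2)$ and $z=x_3-\psi(y)$. The fields $\partial_y$, $z\partial_z$ and the $Z_k$ are combinations of one another with $\CC^m$ coefficients. The conormal norms can therefore be computed with the operators $z^l\partial_z^l\partial_y^\beta$.

(i) Convolve each piece with a nonnegative mollifier $\kappa_\delta$, supported in $\{z<0\}$ for the boundary pieces. This commutes with derivatives. The value of $\kappa_\delta*g$ at height $z$ involves only larger heights, so $|z^l\partial_z^l\partial_y^\beta(\kappa_\delta*g)|\le\kappa_\delta*|z^l\partial_z^l\partial_y^\beta g|$.

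(ii) By \eqref{equiv} we may take $j=0$. In the interior this is the embedding $H^2\subset L^\infty$. Near the boundary, the Fourier transform in $y$ satisfies $|\hat g(\xi,z)|^2\le2\int|\hat g|\,|\partial_z\hat g|\,dz'$. Hence $\sup_z\|g\|_{H^{3/2}_y}^2\lesssim\|g\|_{L^2_zH^2_y}\|\partial_zg\|_{L^2_zH^1_y}$, and $H^{3/2}(\mathbb{R}^2)\subset L^\infty$.

(iii) Let $k\ge1$ and $\gamma_j=\sum_{|I|\le j}\|Z^Ig\|_{L^{2k/j}}$. By H\"older's inequality it suffices to show $\gamma_j\lesssim\gamma_0^{1-j/k}\gamma_k^{j/k}$. By (i) we may assume that all the $\gamma_j$ are finite. It is then enough to prove $\gamma_j^2\lesssim\gamma_{j-1}\gamma_{j+1}$ for $0<j<k$. For the terms with $|I|<j$ this is H\"older's inequality. If $|I|=j$, write $Z^I=Z_lZ^J$ and $q=2k/j$. As $Z_l$ is tangent, an integration by parts gives
$$
\int|Z^Ig|^q\lesssim\int|Z^Jg|\,\big(|Z_lZ^Ig|+|Z^Ig|\big)\,|Z^Ig|^{q-2}\lesssim\gamma_{j-1}\gamma_{j+1}\|Z^Ig\|_{L^q}^{q-2}.
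$$

(iv) Each $Z_l\rho/\rho$ is zero or a component of $\nabla\rho$, so $|Z^I(g/\rho)|\lesssim\sum_{|J|\le|I|}|Z^Jg|/\rho$. Apply to $h=Z^Jg$ Hardy's inequality $\|h/\rho\|_{L^q}\lesssim\|h\|_{W^{1,q}}$, with $q=2$ and $q=\infty$.
\end{proof}

By (ii), (iii) and $m\ge4$, we have
\begin{equation}\label{star}
\|gh\|_*\lesssim\|g\|_*\|h\|_*,\qquad \|g\|_*\lesssim\|g\|_{E^{m-1}},\qquad N(g)\simeq\|g\|_{E^m}+\|\nabla g\|_{1,\infty}.
\end{equation}

\subsection{A div-curl estimate}
We quote the following classical result \cite[Corollary 2.15]{ABDG}. Let $0\le k\le m$, and let $v\in L^2$ have its divergence and curl in $H^k$. If $n\cdot v=0$ on $\partial\Omega$, or if $n\times v=0$ on $\partial\Omega$, then $v\in H^{k+1}$ and
\begin{equation}\label{classical}
\|v\|_{H^{k+1}}\lesssim\|v\|+\|\dv v\|_{H^k}+\|\curl v\|_{H^k}.
\end{equation}
It is stated there for bounded $\CC^{k+1,1}$ domains. It extends to our unbounded domains by a partition of unity and induction on $k$.

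\begin{lem}\label{divcurl}
Let $0\le k\le m$, and let $v\in H^{k+1}$ satisfy one of these two boundary conditions. Then
$$
\|v\|_{E^{k+1}}\lesssim\|v\|+\|\dv v\|_k+\|\curl v\|_k .
$$
\end{lem}

\begin{proof}
Let $|I|\le k$. If $n\cdot v=0$ on the boundary, put $h=Z^I(n\cdot v)-n\cdot Z^Iv$ and $\tilde v=Z^Iv+hn$. If $n\times v=0$, put $h=Z^I(n\times v)-n\times Z^Iv$ and $\tilde v=Z^Iv+h\times n$. In both cases $\tilde v$ satisfies the same boundary condition as $v$, and $\|h\|_{H^1}\lesssim\|v\|_{E^k}$. The $H^1$ case of \eqref{classical}, applied to $\tilde v$, and \eqref{equiv} give
$$
\|v\|_{E^{k+1}}\lesssim\|v\|_{E^k}+\|\dv v\|_k+\|\curl v\|_k .
$$
The result follows by induction.
\end{proof}

Let $\HH\subset L^2$ be the space of divergence free fields tangent to the boundary, let $\HH^k=\HH\cap H^k$, and let $P$ be the orthogonal projection onto $\HH$. Since $v-Pv$ is a gradient, $\curl Pv=\curl v$. By \eqref{classical}, $P$ is therefore bounded on $H^k$ for $k\le m+1$. For $v\in\HH^m$, Lemma \ref{divcurl}, the identity \eqref{algebra} and the bound $\|v\|_{2,\infty}\lesssim\|v\|_{E^m}$ give
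\begin{equation}\label{recover}
\|v\|_{E^m}\lesssim\|v\|+\|\curl v\|_{m-1},\qquad N(v)\lesssim\|v\|_{E^m}+\|n\times\curl v\|_{1,\infty}.
\end{equation}

\section{The a priori estimate}\label{secapriori}

We allow a force $f\in\CC([0,t_1],\HH^m)$. A \emph{regular solution} is a field $u\in\CC^1([0,t_1],\HH^{m+1})$ which satisfies \eqref{N} and
\begin{equation}\label{NSf}
Lu=f-\nabla p,\qquad\text{where } L=\partial_t+u\cdot\nabla-\eps\Delta\ \text{ and }\ P\nabla p=0 .
\end{equation}
We abbreviate $N(u(t))$ to $N$ or $N(t)$.

\begin{theorem}\label{apriori}
There is $C_0=C_0(m,\Omega)$ such that every regular solution with $\eps\in(0,1]$ and $|\alpha|\le1$ satisfies
$$
N(t)^2+\eps\int_0^t\|\nabla^2u\|_{m-1}^2\le C_0\Big(N(0)^2+\int_0^t\big(N^2+N^3+N\cdot N(f)\big)\Big).
$$
\end{theorem}

Throughout the proof we use the notation
$$
\om=\curl u,\qquad V=\curl\om=-\Delta u,\qquad D_j=\|V\|_j,\qquad D=D_{m-1},
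$$
and all source terms will be bounded by
$$
Q=N+N^2+\eps D+N(f)+\|\nabla p\|_* .
$$
For example, $L\om=\om\cdot\nabla u+\curl f$, so that \eqref{star} gives
\begin{equation}\label{sources}
\|Lu\|_*+\|L\om\|_*\lesssim Q .
\end{equation}

\subsection{Normal derivative estimates}
Let $\tau$ be tangent to the boundary. Since $u\cdot n=0$ there and $\nabla n$ is symmetric, we have $\partial_\tau u\cdot n=-(u\cdot\nabla n)\cdot\tau$. Hence
$$
(\om\times n)\cdot\tau=\partial_nu\cdot\tau-\partial_\tau u\cdot n=2(Su\,n+u\cdot\nabla n)\cdot\tau .
$$
We define a matrix $A\in\CC^m$ and the corrected vorticity $w$ by
$$
Av=2\,n\times(v\cdot\nabla n-\alpha v),\qquad w=\om-Au .
$$
The computation above shows that, for any $u\in\HH^2$,
\begin{equation}\label{wb}
w\times n=2(Su\,n+\alpha u)_\tau\quad\text{on }\partial\Omega .
\end{equation}
The Navier condition thus means that $n\times w=0$ on the boundary. Equivalently, among the components
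$$
w_i=\zeta_i\cdot w=\zeta_i\cdot\om-c_i\cdot u,\qquad c_i=A^t\zeta_i\in\CC^m,\qquad 0\le i\le6,
$$
all but $w_0$ vanish on the boundary. Note that $(w_1,w_2,w_3)=n\times w$.

\begin{prop}\label{normal}
For $0\le j\le m-1$, we have
\begin{gather}
N\lesssim\|u\|_{m-1}+\|w\|_{m-1}+\|n\times w\|_{1,\infty},\label{n1}\\
\|w\|_{E^{j+1}}\lesssim D_j+N,\label{n2}\\
\|\om\|_{E^m}+\|\nabla^2u\|_{m-1}\lesssim D+N.\label{n3}
\end{gather}
\end{prop}

\begin{proof}
The first bound follows from \eqref{recover}, because $\|Au\|_{1,\infty}\lesssim\|u\|_{E^m}$. The second is Lemma \ref{divcurl} for $w$, since $\dv w=-\dv(Au)$, $\curl w=V-\curl(Au)$ and $\|Au\|_{E^m}\lesssim N$. It implies $\|\om\|_{E^m}\lesssim D+N$. Lemma \ref{divcurl} with $k=m$ then gives $\|\nabla u\|_m\lesssim D+N$. Finally, \eqref{algebra} applied to the first derivatives of $u$ gives $\|\nabla^2u\|_{m-1}\lesssim\|\nabla\om\|_{m-1}+\|\nabla u\|_m$.
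\end{proof}

\subsection{Conormal energy estimate}

\begin{prop}\label{energy}
We have
$$
\|u(t)\|_{m-1}^2+\|w(t)\|_{m-1}^2+\eps\int_0^tD^2\lesssim N(0)^2+\int_0^tNQ .
$$
\end{prop}

We need one lemma for the transport term and one for the viscous term.

\begin{lem}\label{transport}
For $|I|\le m-1$ and $1\le k\le6$,
$$
\|[Z^I,u\cdot\nabla]g\|\lesssim N\|g\|_*,\qquad \|[Z_k,u\cdot\nabla]g\|_{L^\infty}\lesssim N\|g\|_{1,\infty}.
$$
\end{lem}

\begin{proof}
By \eqref{tangent} and Lemma \ref{tools} (iv), $u\cdot\nabla=\sum a_lZ_l$ with $\|a\|_*\lesssim N$. The commutator $[Z^I,u\cdot\nabla]g$ is a sum of terms
$$
a_l\,[Z^I,Z_l]g\qquad\text{and}\qquad Z^J(Z_ka_l)\,Z^{J'}(Z_lg),\quad |J|+|J'|=|I|-1 .
$$
By \eqref{leibniz} and \eqref{tangent}, $[Z^I,Z_l]$ is a combination with bounded coefficients of the $Z^J$, $|J|\le|I|$. This handles the terms of the first kind. Those of the second kind are bounded in $L^2$ by Lemma \ref{tools} (iii) at order $m-2$, and directly in $L^\infty$ when $|I|=1$.
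\end{proof}

\begin{lem}\label{viscous}
Let $w\in H^m$ with $n\times w=0$ on $\partial\Omega$, and let $V$ be any field with $V,\curl V\in H^{m-1}$. For $|I|\le j\le m-1$,
$$
\sum_{i=0}^6\big(Z^I(\zeta_i\cdot\curl V),Z^Iw_i\big)=(Z^IV,Z^I\curl w)+O\big(\|V\|_j\|w\|_{E^j}+\|V\|_{j-1}\|w\|_{E^{j+1}}\big).
$$
\end{lem}

\begin{proof}
After cutting off, translating and mollifying $V$ in Cartesian coordinates, we may assume $V\in H^m$. We have $\zeta_i\cdot\curl V=\sum_lY_{il}V_l$, where $Y_{il}$ is the $l$-th component of $\zeta_i\times\nabla$. Fix $i$ and $l$, and put $Y=Y_{il}$. By \eqref{leibniz},
$$
(Z^IYV_l,Z^Iw_i)=(YZ^IV_l,Z^Iw_i)+\sum_{|J|<|I|}(Y_JZ^JV_l,Z^Iw_i).
$$
Every term can be integrated by parts without boundary contribution. Indeed, if $i=0$, then $Y=Z_l$ and all the $Y_J$ are tangent. If $i\ge1$, then $Z^Iw_i$ vanishes on the boundary. The last sum is therefore $O(\|V\|_{j-1}\|w\|_{E^{j+1}})$. By \eqref{leibniz} again, the first term equals $-(Z^IV_l,Z^IYw_i)+O(\|V\|_j\|w\|_{E^j})$. It remains to sum over $i$ and $l$, using that \eqref{frame} implies
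$$
-\sum_i(\zeta_i\times\nabla)w_i=\curl w-\sum_iw_i\curl\zeta_i .\qedhere
$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{energy}]
Since $\partial_tu=Lu-u\cdot\nabla u-\eps V$, we have $\|\partial_tu\|_{m-1}\lesssim Q$. This gives the bound on $\|u\|_{m-1}$.

Next, $-\Delta\om=\curl V$, so that
\begin{equation}\label{eqw}
(\partial_t+u\cdot\nabla)w_i+\eps\,\zeta_i\cdot\curl V=G_i,
\end{equation}
where
$$
G_i=\zeta_i\cdot L\om-c_i\cdot(Lu-\eps V)+(u\cdot\nabla\zeta_i)\cdot\om-(u\cdot\nabla c_i)\cdot u .
$$
Only one derivative of $c_i\in\CC^m$ occurs, so \eqref{sources} and \eqref{star} give $\|G_i\|_{m-1}\lesssim Q$. All the terms of \eqref{eqw} belong to $H^{m-1}$, because $\eps\curl V=L\om-\partial_t\om-u\cdot\nabla\om\in H^{m-1}$.

Fix $j\le m-1$. Apply $Z^I$ to \eqref{eqw}, multiply by $Z^Iw_i$, integrate, and sum over $i$ and $|I|\le j$. We have $(u\cdot\nabla Z^Iw_i,Z^Iw_i)=0$, and by Lemma \ref{transport} the commutator and the source contribute $O(NQ)$. By Lemma \ref{viscous}, \eqref{n2} and $\curl w=V-\curl(Au)$, the viscous term equals $\eps D_j^2+O(\eps D_jD_{j-1}+\eps DN)$. Young's inequality now gives
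$$
\frac{d}{dt}\sum_{i=0}^6\|w_i\|_j^2+\eps D_j^2\lesssim\eps D_{j-1}^2+NQ .
$$
We integrate in time and argue by induction on $j$, starting from $D_{-1}=0$. The result follows, since $\|w\|_{m-1}\lesssim\sum_i\|w_i\|_{m-1}$ by \eqref{frame}.
\end{proof}

\subsection{Pressure estimate}

\begin{prop}\label{pressure}
We have $\|\nabla p\|_*\lesssim N^2+\eps(D+N)$.
\end{prop}

\begin{proof}
Since $f$ and $\partial_tu$ belong to $\HH$, we have $\nabla p=(P-\mathrm{Id})(u\cdot\nabla u+\eps V)\in H^{m-1}$, and $\|\nabla p\|\lesssim N^2+\eps D$. Taking the divergence and the normal trace of \eqref{NSf}, we find
$$
\Delta p=-\sum_{i,j}\partial_iu_j\,\partial_ju_i\ \text{ in }\Omega,\qquad \partial_np=h\ \text{ on }\partial\Omega,\qquad h=u\cdot(u\cdot\nabla n)-\eps\,n\cdot V .
$$
Once again $n\cdot V=Z_1\om_1+Z_2\om_2+Z_3\om_3$ is a tangential derivative. Hence, by \eqref{star} and \eqref{n3},
$$
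\|\Delta p\|_{m-2}+\|h\|_{E^{m-1}}\lesssim N^2+\eps\|\om\|_{E^m}\lesssim N^2+\eps(D+N).
$$
Lemma \ref{divcurl} with $k=m-2$, applied to $\nabla p-hn$, gives the same bound for $\|\nabla p\|_{E^{m-1}}$. We conclude by \eqref{star}.
\end{proof}

\subsection{$L^\infty$ estimates}

\begin{prop}\label{sup}
We have $\displaystyle\|n\times w(t)\|_{1,\infty}^2\lesssim N(0)^2+\int_0^tNQ$.
\end{prop}

We use one geometric fact. Since $n$ is a gradient, $\partial_nn=\frac12\nabla|n|^2=-\rho\nabla\rho$, which vanishes on the boundary. The fields $\nabla n_j$ are therefore tangent. By \eqref{tangent}, for $k=1,2,3$ and any vector field $v$,
\begin{equation}\label{geo}
\sum_l\partial_l\zeta_k\cdot\partial_lv\quad\text{is a combination of the components of $Zv$ with $\CC^{m-1}$ coefficients.}
\end{equation}
The key step is the following maximum principle.

\begin{lem}\label{bernstein}
If $g\in\CC^1([0,t_1],H^4)$ vanishes on $\partial\Omega$, then
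$$
\|g(t)\|_{1,\infty}^2\lesssim\|g(0)\|_{1,\infty}^2+\int_0^tF,\qquad F=\|g\|_{1,\infty}\big(\|Lg\|_{1,\infty}+N\|g\|_{1,\infty}\big).
$$
\end{lem}

\begin{proof}
Let $\Phi=Kg^2+|Zg|^2$, where $K\ge1$ is a constant to be chosen. Then
\begin{align*}
\tfrac12L\Phi={}&Kg\,Lg+\sum_kZ_kg\,\big(Z_kLg+[u\cdot\nabla,Z_k]g\big)\\
&-\eps\Big(K|\nabla g|^2+|\nabla Zg|^2+\sum_kZ_kg\,[\Delta,Z_k]g\Big),
\end{align*}
where $[\Delta,Z_k]g=\Delta\zeta_k\cdot\nabla g+2\sum_l\partial_l\zeta_k\cdot\partial_l\nabla g$. We claim that
$$
|Z_kg|\,\big|[\Delta,Z_k]g\big|\lesssim|\nabla g|\big(|\nabla g|+|Z\nabla g|\big)\lesssim|\nabla g|\big(|\nabla g|+|\nabla Zg|\big).
$$
For $k\le3$ this follows from \eqref{geo} with $v=\nabla g$. For $k\ge4$ it follows from $|Z_kg|\le\rho|\nabla g|$ and $\rho|\nabla^2g|\le|Z\nabla g|$. We can thus fix $K=K(\Omega)$ so large that the factor of $-\eps$ is nonnegative. Lemma \ref{transport} then gives $L\Phi\le CF$.

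Let $\Gamma(t)=\|\Phi(0)\|_{L^\infty}+C\int_0^tF$. As $\Phi$ vanishes on the boundary, $(\Phi-\Gamma)_+\in H^1_0$. Testing $L(\Phi-\Gamma)\le0$ with this function shows that its $L^2$ norm is nonincreasing. Hence $\Phi\le\Gamma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sup}]
For $i=1,2,3$, we have
$$
Lw_i=\zeta_i\cdot L\om-c_i\cdot Lu+L\zeta_i\cdot\om-Lc_i\cdot u+2\eps\sum_l\partial_lc_i\cdot\partial_lu-2\eps\sum_l\partial_l\zeta_i\cdot\partial_l\om .
$$
Since $\zeta_i$ and $c_i$ are $\CC^3$, \eqref{sources} shows that the first five terms are $O(Q)$ in the norm $\|\cdot\|_{1,\infty}$. By \eqref{geo}, Lemma \ref{tools} (ii) and \eqref{n3}, the norm of the last term is at most a constant times
$$
\eps\|\om\|_{2,\infty}\lesssim\eps\|\om\|_{E^m}\lesssim\eps(D+N)\le Q .
$$
It suffices to apply Lemma \ref{bernstein} to $g=w_i$, which satisfies $\|w_i\|_{1,\infty}\lesssim N$.
\end{proof}

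\subsection{Proof of Theorem \ref{apriori}}
By \eqref{n1} and Propositions \ref{energy}, \ref{pressure} and \ref{sup},
$$
N(t)^2+\eps\int_0^tD^2\lesssim N(0)^2+\int_0^tN\big(N+N^2+\eps D+N(f)\big).
$$
Young's inequality absorbs the term $\eps DN$, and \eqref{n3} allows us to replace $D$ by $\|\nabla^2u\|_{m-1}$. \qed

\section{Proof of Theorem \ref{main}}\label{secexist}

On $\HH^1$, consider the symmetric form
$$
B(u,\phi)=2(Su,S\phi)+2\alpha\int_{\partial\Omega}u\cdot\phi .
$$
As usual, a variational solution of \eqref{NS}, \eqref{N} is a field $u$ with values in $\HH^1$ such that
$$
\frac{d}{dt}(u,\phi)+(u\cdot\nabla u,\phi)+\eps B(u,\phi)=0\qquad\text{for all }\phi\in\HH^1 .
$$
For $u\in\HH^2$ and $w=\curl u-Au$, Green's formula and \eqref{wb} give
\begin{equation}\label{form}
B(u,\phi)=(-\Delta u,\phi)+\int_{\partial\Omega}(w\times n)\cdot\phi=(w,\curl\phi)+(\curl(Au),\phi).
\end{equation}
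The equality of the outer terms extends to $u\in\HH^1$, in which $\HH^2=PH^2$ is dense. Together with \eqref{classical}, it gives $B(u,u)\ge c\|u\|_{H^1}^2-C\|u\|^2$. So $B$ defines a self-adjoint operator $\mathcal{A}$ on $\HH$ which is bounded below.

Uniqueness follows at once. The difference $v$ of two solutions $u,\tilde u$ in the class of Theorem \ref{main} satisfies $\frac12\frac{d}{dt}\|v\|^2+\eps B(v,v)=-(v\cdot\nabla u,v)$, and Gronwall's lemma applies.

\subsection{Regular solutions at fixed viscosity}

\begin{lem}\label{local}
Let $f\in\CC_c^\infty((t_0,\infty),\HH^m)$. There is a regular solution with $u(t_0)=0$ on an interval $[t_0,T^*)$, such that either $T^*=\infty$ or $N$ is unbounded.
\end{lem}

\begin{proof}
We first check the regularity of $\mathcal{A}$. Let $u$ be in its domain. Taking $P\phi$ as test function in \eqref{form}, we get
$$
(w,\curl\phi)=\big(P(\mathcal{A}u-\curl(Au)),\phi\big)\qquad\text{for all }\phi\in H^1 .
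$$
This means that $\curl w=P(\mathcal{A}u-\curl(Au))$ and $n\times w=0$ on $\partial\Omega$. We also have $\dv w=-\dv(Au)$. If $u\in H^k$ and $\mathcal{A}u\in H^{k-1}$ with $1\le k\le m$, then \eqref{classical} gives $w\in H^k$, and then $u\in H^{k+1}$. By induction,
\begin{equation}\label{stokes}
\|u\|_{H^{k+1}}\lesssim\|u\|+\|\mathcal{A}u\|_{H^{k-1}},\qquad 1\le k\le m .
\end{equation}
In particular $u\in H^2$, it satisfies \eqref{N}, and $\mathcal{A}u=-P\Delta u$.

Let $X$ be the domain of $(\mathcal{A}+\lambda)^{3/4}$, with $\lambda$ large. We use the following standard result \cite[\S\S3.3--3.4]{Henry}. If $F:\mathbb{R}\times X\to\HH$ is $\CC^\infty$ and bounded on bounded sets, then
$$
\partial_tu+\eps\mathcal{A}u=F(t,u),\qquad u(t_0)=0,
$$
has a unique maximal solution. It belongs to $\CC^\infty((t_0,T^*),X)$, and it is unbounded in $X$ if $T^*<\infty$.

By interpolation $X\subset H^{3/2}\subset W^{1,3}\cap L^6$, so this applies to $F(t,u)=f(t)-P(u\cdot\nabla u)$. The solution vanishes near $t_0$. Writing $\eps\mathcal{A}u=F-\partial_tu$ and using \eqref{stokes}, we see that $u$ is smooth in time with values in $H^2$. If this holds with values in $H^k$, where $2\le k\le m$, then $F-\partial_tu$ is smooth with values in $H^{k-1}$, and so $u$ is smooth with values in $H^{k+1}$. Thus $u$ is a regular solution. Finally, if $N$ is bounded and $T^*<\infty$, then $F(t,u(t))$ is bounded in $\HH$. Duhamel's formula then bounds $u$ in $X$, a contradiction.
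\end{proof}

\subsection{A uniform lifespan}
Let $v_\delta=PR_\delta u_0\in\HH^m$. Then $v_\delta\to u_0$ in $L^2$. Since $\curl v_\delta=\curl R_\delta u_0$, \eqref{recover} and Lemma \ref{tools} (i) give $N(v_\delta)\le M$, where $M=1+CN(u_0)$. Choose $\theta_\delta\in\CC_c^\infty(-\delta,0)$ nonnegative with integral one. Let $u_\delta$ be the solution of Lemma \ref{local} with
$$
t_0=-\delta,\qquad f(t)=\theta_\delta(t)\,v_\delta .
$$
Since $\int N(f)\,dt\le M$, Theorem \ref{apriori} shows that the continuous function $\bar N(t)=\sup_{[-\delta,t]}N(u_\delta)$ satisfies
$$
\bar N\le C_0M+C_0(t+\delta)(\bar N+\bar N^2),\qquad \bar N(-\delta)=0 .
$$
Define $T$ by $8C_0T(1+2C_0M)=1$, and let $\delta\le T$. For $t\le T$, the bound $\bar N(t)\le2C_0M$ implies $\bar N(t)\le\frac43C_0M$. By continuity this bound persists, and so $T^*>T$. Now $\partial_tu_\delta-f=\eps\Delta u_\delta-u_\delta\cdot\nabla u_\delta-\nabla p$. Theorem \ref{apriori} and Proposition \ref{pressure} therefore give
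\begin{equation}\label{approx}
\sup_{[-\delta,T]}N(u_\delta)+\int_{-\delta}^T\big(\eps\|\nabla^2u_\delta\|_{m-1}^2+\|\partial_tu_\delta-f\|_{m-1}^2\big)\le C .
\end{equation}
Here $T$ and $C$ do not depend on $\delta$, $\eps$ or $\alpha$.

\subsection{Passage to the limit}
On $[0,T]$ the force vanishes, so $u_\delta$ solves \eqref{NS}, \eqref{N}. Its initial value tends to $u_0$ in $L^2$, because
$$
\|u_\delta(0)-v_\delta\|=\Big\|\int_{-\delta}^0(\partial_tu_\delta-f)\Big\|\le C\sqrt\delta .
$$
Fix $\eps$. By \eqref{approx} and Ascoli's theorem, a subsequence of $u_\delta$ converges weakly in $L^2(0,T;H^2)\cap H^1(0,T;L^2)$, and strongly in $\CC([0,T],L^2_{loc}(\overline\Omega))$. This allows us to pass to the limit in the equation and in the boundary condition. The limit $u^\eps$ has initial value $u_0$. It inherits the bounds \eqref{approx} on $[0,T]$ by weak lower semicontinuity, which proves \eqref{unif}.

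Finally, these bounds and \eqref{leibniz} show that, for $|I|\le m-1$,
$$
Z^Iu^\eps\in L^2(0,T;H^2)\cap H^1(0,T;L^2)\subset\CC([0,T],H^1),
$$
see \cite[Chapter 1, Theorem 3.1]{LM} for the inclusion. By \eqref{equiv}, this means that $u^\eps\in\CC([0,T],E^m)$. \qed

\section{Proof of Theorem \ref{inviscid}}\label{secinviscid}

As in \cite{AK}, we show that $u^\eps$ is a Cauchy family. By the uniform Lipschitz bound, $v=u^\eps-u^{\eps'}$ satisfies
$$
\frac{d}{dt}\|v\|\le C\|v\|+\eps\|\Delta u^\eps\|+\eps'\|\Delta u^{\eps'}\| .
$$
Gronwall's lemma and \eqref{unif} give $\|v\|\le C(\sqrt\eps+\sqrt{\eps'})$ on $[0,T]$. Hence $u^\eps$ converges in $\CC([0,T],L^2)$, at the stated rate, to a field $u$ which inherits the bounds on $\|u^\eps\|_{E^m}$ and $\|\nabla u^\eps\|_{1,\infty}$. Since $\eps\Delta u^\eps\to0$ in $L^2(0,T;L^2)$, this field solves the Euler equation. The same inequality without viscous terms gives uniqueness. The rate in $L^\infty$ follows from $\|v\|_{L^\infty}\lesssim\|v\|^{2/5}\|v\|_{W^{1,\infty}}^{3/5}$. \qed

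\begin{thebibliography}{99}

\bibitem{ABDG} C. Amrouche, C. Bernardi, M. Dauge, V. Girault, \emph{Vector potentials in three-dimensional non-smooth domains}, Math. Methods Appl. Sci. 21 (1998), 823--864.

\bibitem{A} M. S. Ayd{\i}n, \emph{Inviscid limit on $L^p$-based Sobolev conormal spaces for the 3D Navier-Stokes equations with the Navier boundary conditions}, arXiv:2502.03599.

\bibitem{AK} M. S. Ayd{\i}n, I. Kukavica, \emph{Uniform bounds and the inviscid limit for the Navier-Stokes equations with Navier boundary conditions}, arXiv:2404.17111.

\bibitem{BILN} A. V. Busuioc, D. Iftimie, M. C. Lopes Filho, H. J. Nussenzveig Lopes, \emph{Uniform time of existence for the alpha Euler equations}, J. Funct. Anal. 271 (2016), 1341--1375.

\bibitem{CMR} T. Clopeau, A. Mikeli\'c, R. Robert, \emph{On the vanishing viscosity limit for the 2D incompressible Navier-Stokes equations with the friction type boundary conditions}, Nonlinearity 11 (1998), 1625--1636.

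\bibitem{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{Gues} O. Gu\`es, \emph{Probl\`eme mixte hyperbolique quasi-lin\'eaire caract\'eristique}, Comm. Partial Differential Equations 15 (1990), 595--645.

\bibitem{Henry} D. Henry, \emph{Geometric theory of semilinear parabolic equations}, Lecture Notes in Math. 840, Springer, 1981.

\bibitem{IP} D. Iftimie, G. Planas, \emph{Inviscid limits for the Navier-Stokes equations with Navier friction boundary conditions}, Nonlinearity 19 (2006), 899--918.

\bibitem{IS} D. Iftimie, F. Sueur, \emph{Viscous boundary layers for the Navier-Stokes equations with the Navier slip conditions}, Arch. Ration. Mech. Anal. 199 (2011), 145--175.

\bibitem{LM} J.-L. Lions, E. Magenes, \emph{Non-homogeneous boundary value problems and applications}, Vol. I, Springer, 1972.

\bibitem{LNP} M. C. Lopes Filho, H. J. Nussenzveig Lopes, G. Planas, \emph{On the inviscid limit for 2D incompressible flow with Navier friction condition}, arXiv:math/0307295.

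\bibitem{MR} N. Masmoudi, F. Rousset, \emph{Uniform regularity for the Navier-Stokes equation with Navier boundary condition}, Arch. Ration. Mech. Anal. 203 (2012), 529--575; arXiv:1008.1678.

\bibitem{MW} N. Masmoudi, T. K. Wong, \emph{Local-in-time existence and uniqueness of solutions to the Prandtl equations by energy methods}, Comm. Pure Appl. Math. 68 (2015), 1683--1741.

\bibitem{WXY} Y. Wang, Z. Xin, Y. Yong, \emph{Uniform regularity and vanishing viscosity limit for the compressible Navier-Stokes with general Navier-slip boundary conditions in 3-dimensional domains}, arXiv:1501.01718.

\bibitem{XX1} Y. Xiao, Z. Xin, \emph{On the vanishing viscosity limit for the 3D Navier-Stokes equations with a slip boundary condition}, Comm. Pure Appl. Math. 60 (2007), 1027--1055.

\bibitem{XX2} Y. Xiao, Z. Xin, \emph{On the inviscid limit of the 3D Navier-Stokes equations with generalized Navier-slip boundary conditions}, arXiv:1301.0693.

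\end{thebibliography}
\end{document}
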